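\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\dew{\Delta_{\rm EW}}
\def\dbg{\Delta_{\rm BG}}
\def\tst{\tilde t}
\def\cB{{\cal B}}
\def\TeV{{\rm TeV}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{\bf A lower ceiling for top-squark hunters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In natural supersymmetry, the lighter top squark is usually allowed to range up to 3~TeV. This range comes from scans with $\dew<30$, supported by the argument that the sensitivity measure $\dbg$ reduces to $\dew$ when all soft terms are multiples of the gravitino mass. We show that the reduction leaves a remainder which is fixed by the TeV-scale spectrum. We compute it in closed form through ${\cal O}(\alpha_t\alpha_s,\alpha_t^2)$, for arbitrary stop masses, stop mixing and gluino mass. For a published benchmark with $\dew=22$ it gives $\dbg\gtrsim100$. We then require both measures to be below 30. For gaugino masses in the usual natural range and a generous tolerance on $m_h$, we derive, without a scan, $m_{\tst_1}\lesssim2.2$~TeV and $m_{\tst_2}\lesssim4.5$~TeV. The bound on $m_{\tst_1}$ falls to 1.9~TeV for $|\mu|\le200$~GeV, and to 1.7~TeV if $\mu$ is also tied to the gravitino mass. These two cases lie within the projected exclusion reach of the HL-LHC.
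\end{abstract}

\section{Introduction}
\label{sec:intro}

Weak scale supersymmetry (SUSY) protects the Higgs mass from quadratic divergences, and the minimal supersymmetric Standard Model (MSSM) can accommodate $m_h\simeq125$~GeV. However, LHC searches now require $m_{\tst_1}\gtrsim1.2$~TeV and $m_{\tilde g}\gtrsim2.2$~TeV \cite{landscape,pmssm}. Whether the high luminosity LHC (HL-LHC) can complete the search for natural top squarks depends on how heavy they may be.

The standard answer is that of Baer, Barger, Nagata and Savoy (BBNS) \cite{bbns}. They observe that in supergravity the soft terms are all multiples of $m_{3/2}$. They argue that the Barbieri--Giudice measure $\dbg$ \cite{bg} then reduces to the electroweak measure $\dew$ \cite{rns}; see also Refs.~\cite{reduce}. A scan with $\dew<30$ gives $m_{\tst_1}\lesssim3$~TeV, from which they conclude that a higher energy collider is probably needed. The ranges quoted today are $m_{\tst_1}\sim1$--3~TeV and $m_{\tst_2}\sim3$--8~TeV \cite{pmssm}. Narrower ranges have been found numerically at $\mu=200$~GeV. A string landscape scan ends near 2.5~TeV \cite{landscape}, and selected parameter planes of a non-universal Higgs model give $m_{\tst_1}\lesssim2$~TeV \cite{pmssm}.

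Here we keep the hypothesis of correlated soft terms and the tolerance of 30, and we evaluate $\dbg$ instead of identifying it with $\dew$. Our bounds therefore apply to spectra which pass both tests. They are not bounds from $\dew$ alone.

In Sec.~\ref{sec:nat} we write an exact identity for the response of $m_Z$ to the overall SUSY scale, and evaluate it through two loops. The leading term is known: Giudice and Rattazzi showed that $m_Z^2$ is proportional to the beta function of the Higgs mass parameter times the logarithmic distance from a critical scale \cite{gr}.\footnote{Related observations on the overall scale are in Refs.~\cite{bs}, and on the sensitivity left over at a focus point in Refs.~\cite{fp}. Two-loop corrections to the tuning with respect to {\it independent} soft terms were computed in Ref.~\cite{bms}. The loop corrections which replace $m_Z$ by $m_h$ in the tuning are discussed in Refs.~\cite{bms,rss}.} To our knowledge, the two-loop result and the mass bounds are new. In Sec.~\ref{sec:BM} we apply the result to a benchmark point. In Sec.~\ref{sec:plane} we derive the upper bounds, which are listed in Table~\ref{tab:bounds}. Collider prospects are discussed in Sec.~\ref{sec:prospects}, and we conclude in Sec.~\ref{sec:conclude}.

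\section{Naturalness with correlated soft terms}
\label{sec:nat}

Parameters are real. MSSM parameters are $\overline{\rm DR}'$ quantities at the scale $Q$, and Standard Model (SM) parameters are $\overline{\rm MS}$ quantities. We write
\be
\begin{gathered}
\kappa=\frac1{16\pi^2},\quad x=m_{Q_3}^2,\quad z=m_{U_3}^2,\quad
A=A_t-\mu\cot\beta,\quad M=M_3,\\
\sigma=x+z,\qquad T=\sigma+A^2 .
\end{gathered}
\ee
The MSSM top Yukawa coupling is $f_t$, with $y=f_t\sin\beta$, and $g_t$ is its SM counterpart.

\subsection{The two measures}

The measure $\dew$ is the largest term on the right of
\be
\frac{m_Z^2}{2}=\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2 ,
\ee
in absolute value and in units of $m_Z^2/2$. It is evaluated at $Q^2=m_{\tst_1}m_{\tst_2}$, and each sparticle's contribution to $\Sigma_u^u$ counts separately.

The other measure is $\dbg=\max_i|\Delta_i|$, with $\Delta_i=\partial\ln m_Z^2/\partial\ln p_i$. As in BBNS, the $p_i$ are the independent input parameters of mass dimension one. The input scale $\Lambda$, the dimensionless couplings at $\Lambda$ and the ratios of soft terms are held fixed. The correlated theory of BBNS has two parameters, $m_{3/2}$ and $\mu$. If $\mu\propto m_{3/2}$, there is only one.

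In the correlated theory, BBNS write $m_Z^2\simeq-2.18\mu^2+a\,m_{3/2}^2$ and treat $a$ as a constant. But $a$ is obtained by running down to the stop mass, which is itself proportional to $m_{3/2}$. So $a$ depends on $\ln m_{3/2}$, and its derivative need not be small when $a$ is.

\subsection{An exact scaling identity}

Rescale every mass parameter at $\Lambda$ by a common factor, raised to its dimension. The response of the $Z$ pole mass is
\be
D=\sum_i\Delta_i .
\label{eq:Dsum}
\ee
The renormalization group (RG) equations are homogeneous in the mass parameters. Hence the running masses $q_a(Q)$, of dimension $d_a$, are rescaled in the same way at fixed $Q$, and the dimensionless couplings do not change.

Now regard $m_Z^2$ as a function of the running parameters and $Q$. Dimensional analysis and RG invariance give
\be
\Big(\sum_a d_aq_a\frac{\partial}{\partial q_a}+Q\frac{\partial}{\partial Q}\Big)m_Z^2=2m_Z^2,
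\qquad
\Big(Q\frac{\partial}{\partial Q}+\hat\beta\Big)m_Z^2=0 .
\ee
Here $\hat\beta=\sum_j\beta_j\partial_j$ runs over all MSSM parameters. Subtracting,
\be
D=2+\hat\beta\ln m_Z^2 .
\label{eq:exact}
\ee
This holds to all orders. The right side contains neither $\Lambda$ nor the correlations among the soft terms, so all models with the same TeV-scale parameters have the same $D$.

To evaluate it, we match onto the SM with $V=m_H^2|H|^2+\frac12\lambda|H|^4$. A small change in $m_H^2$ shifts the minimum of the effective potential by $\delta\ln v^2=-2\,\delta m_H^2/V''$. The top loop gives
\be
V''=m_h^2\Big[1+3\kappa g_t^2\Big(\ln\frac{Q^2}{m_t^2}-\frac23\Big)\Big],\qquad
\frac{\partial\ln m_Z^2}{\partial\ln v^2}=1-3\kappa g_t^2 .
\ee
Equation~\eqref{eq:exact} becomes
\be
D=2-\frac{2\cB}{Zm_h^2}+\epsilon,\qquad
\cB\equiv\hat\beta\,m_H^2\Big|_{m_H^2=0},\qquad
Z=1+3\kappa g_t^2\Big(\ln\frac{Q^2}{m_t^2}+\frac13\Big).
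\label{eq:D}
\ee
The remainder $\epsilon$ comes from the action of $\hat\beta$ on the dimensionless SM couplings, and from the part of $\hat\beta m_H^2$ proportional to $m_H^2$. It is loop suppressed and is not enhanced by $m_{\tst}^2/m_h^2$. We allow $|\epsilon|\le0.2$.

With $g_t^2\simeq0.75$, its average between $m_t$ and $Q$, we have $Z\le1.1$ for $Q\le3.6$~TeV. The electroweak logarithms lower $Z$ slightly. We therefore use $Zm_h^2\le0.01725~\TeV^2$ in the bounds.

\subsection{The one-loop term}

Let $s=\sin\beta$, $c=\cos\beta$ and $m_{u,d}^2=m_{H_{u,d}}^2+\mu^2$. At tree level, $m_H^2=s^2m_u^2+c^2m_d^2-2scb$ is the light eigenvalue of the Higgs mass matrix. Its first-order variation is therefore
\be
\hat\beta m_H^2=s^2\beta_{m_u^2}+c^2\beta_{m_d^2}-2sc\,\beta_b .
\ee
The top Yukawa terms of the one-loop beta functions \cite{mv} sum to
\be
6\kappa f_t^2\left[s^2\sigma+(sA_t-c\mu)^2+s(sm_u^2-cb)\right]=6\kappa y^2(T+m_H^2),
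\ee
where we used the eigenvector equation $sm_u^2-cb=sm_H^2$. The bottom and tau terms combine in the same way. Adding the gauge terms, we find at any $\tan\beta$
\begin{align}
\cB&=\cB_t-E+R,\qquad \cB_t=6\kappa g_t^2T+\dots,\label{eq:LO}\\
E&=6\kappa g^2(M_2^2+\mu^2+\mu M_2\sin2\beta)+2\kappa g'^2(M_1^2+\mu^2+\mu M_1\sin2\beta),\\
R/\kappa&=6g_b^2(x+m_{D_3}^2+X_b^2)+2g_\tau^2(m_{L_3}^2+m_{E_3}^2+X_\tau^2)\nonumber\\
&\quad+\tfrac12(3g^2+g'^2)m_A^2\sin^22\beta-g'^2S\cos2\beta .
\end{align}
Here $g_{b,\tau}$ are SM Yukawa couplings, $X_{b,\tau}=A_{b,\tau}-\mu\tan\beta$, and $S$ is the hypercharge trace of the scalar squared masses. At large $\tan\beta$, the top and gaugino terms agree with Eq.~(9) of Ref.~\cite{gr}. Note that $R\ge0$ whenever $S\ge0$.

\subsection{The two-loop term}

The gluino first enters at two loops, and it may be much heavier than the stops. A reliable bound therefore needs the next order of $\cB_t$. We compute it with $g=g'=0$, dropping $\mu$ and $\cot\beta$ in the two-loop terms.

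Define $\ell_x=\ln(x/Q^2)$, $\ell_z=\ln(z/Q^2)$, $J(x)=x(\ell_x-1)$ and
\be
G=\frac{J(x)-J(z)}{x-z}=\int_0^1du\,\ln\frac{ux+(1-u)z}{Q^2},\qquad
W=J(x)+J(z)+A^2G .
\ee
The derivatives $G_x$ and $G_z$ of $G$ are positive. A convenient measure of stop mixing is
\be
w\equiv A^2(G_x+G_z)=A^2\,\frac{\ln(x/z)}{x-z}.
\ee
The $|H|^2$ term of the one-loop stop potential gives
\be
m_H^2=\frac{m_u^2+3\kappa y^2W}{1+\zeta},
\label{eq:match}
\ee
where $\zeta\ge0$ is the stop contribution to the Higgs kinetic term. The two-loop threshold is not needed, because $\hat\beta$ acting on it is of three-loop order.

With $X=T+m_u^2$, the required beta functions are \cite{mv}
\begin{align}
\beta_{m_u^2}&=6\kappa y^2X+\kappa^2y^2\left[32g_3^2(X+2M^2-2AM)-36y^2(X+A^2)\right],\nonumber\\
\beta_{y^2}&=\kappa y^2\left(12y^2-\tfrac{32}3g_3^2\right),\qquad
\beta_A=\kappa\left(12y^2A+\tfrac{32}3g_3^2M\right),\\
\beta_x&=\kappa\left(2y^2X-\tfrac{32}3g_3^2M^2\right),\qquad
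\beta_z=\kappa\left(4y^2X-\tfrac{32}3g_3^2M^2\right).\nonumber
\end{align}
We apply $\hat\beta$ to Eq.~\eqref{eq:match} and then set $m_u^2=-3\kappa y^2W$. This gives
\begin{align}
(1+\zeta)\cB_t&=6\kappa y^2T+\kappa^2y^2(g_3^2c_s+y^2c_t),\label{eq:genQ}\\
c_s&=32\left[T-W+2M^2-2AM(1-G)-M^2(\ell_x+\ell_z+w)\right],\nonumber\\
c_t&=-36(T+A^2)+18W+72A^2G+6T(\ell_x+2\ell_z+w+A^2G_z).\nonumber
\end{align}

The scale dependence provides a check. The derivative of the first term with respect to $\ln Q$ is
\[
\kappa^2y^2\left[108y^2T+144y^2A^2-64g_3^2(T+2M^2-2AM)\right].
\]
The explicit logarithms give $Q\partial_Qc_s=64(T+2M^2-2AM)$ and $Q\partial_Qc_t=-72T-144A^2$. The total is $6\kappa y^2\cB_t$. This cancels the scale dependence of $Z$, so $D$ is independent of $Q$, as it must be.

From now on we take $Q^2=\sqrt{xz}$ and define $\eta=\frac12\ln(x/z)$. Then $\ell_x=-\ell_z=\eta$, $G=\eta\coth\eta-1$ and $W=\sigma(\eta\tanh\eta-1)+A^2G$. The Yukawa matching condition, Eqs.~(22)--(24) of Ref.~\cite{bgss}, reads in our limit
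\be
\frac{y^2}{1+\zeta}=g_t^2\left[1-\tfrac83\kappa g_3^2(1+P-2AMI)-\kappa g_t^2\left(\tfrac\eta2-\tfrac34\right)\right],
\label{eq:yuk}
\ee
where
\be
P=\sum_{q=x,z}\int_0^1du\,(1-u)\ln\frac{uM^2+(1-u)q}{Q^2},\qquad
I=\int_0^\infty\frac{k\,dk}{(k+x)(k+z)(k+M^2)} .
\ee
Inserting Eq.~\eqref{eq:yuk} into Eq.~\eqref{eq:genQ}, $\zeta$ drops out and we obtain
\begin{align}
\cB_t&=6\kappa g_t^2T+\kappa^2g_t^2\left(g_3^2C_s+g_t^2C_t\right),\label{eq:NLO}\\
C_s&=32\left[(2-\eta\tanh\eta)\sigma+(1-G)(A-M)^2+(1+G-w)M^2\right]\nonumber\\
&\quad-16T(1+P-2AMI),\nonumber\\
C_t&=(18\eta\tanh\eta-54)\sigma+(90G-72)A^2+T\left(\tfrac92-9\eta+6w+6A^2G_z\right).\nonumber
\end{align}

\subsection{Why $\dbg$ does not reduce to $\dew$}

The stop terms in $\dew$ can be made small by cancellations at large $|A_t|$. No such cancellation occurs in $T$, which is a sum of squares.

The difference is not one of normalization. With the $B$ parameter proportional to $m_{3/2}$, the tree-level $m_H^2$ gives
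\be
\Delta_\mu=-\frac{4(\mu^2-s^2c^2m_A^2)}{Zm_h^2}\ \ge\ -\frac{4\mu^2}{Zm_h^2}.
\label{eq:Dmu}
\ee
Numerically $4/(Zm_h^2)\simeq2/m_Z^2$, so the two measures assign the same cost to $\mu$.

Equations~\eqref{eq:Dsum}, \eqref{eq:D} and \eqref{eq:Dmu} now limit $\cB$. With two parameters, $\dbg<30$ implies both $D>-60$ and $D>-30+\Delta_\mu$. With one parameter it implies $D>-30$. Hence
\be
\cB<\begin{cases}
\min\left(0.54~\TeV^2,\ 0.28~\TeV^2+2\mu^2\right)&\text{two parameters},\\[2pt]
0.28~\TeV^2&\text{one parameter}.
\end{cases}
\label{eq:budget}
\ee

\section{Illustration from a natural benchmark point}
\label{sec:BM}

The benchmark of Ref.~\cite{landscape} has $m_{\tst_1}=1.714$~TeV, $m_{\tst_2}=3.915$~TeV, $\mu=250$~GeV, $\tan\beta=10$ and $\dew=22$. We use these stop masses as $\sqrt z$ and $\sqrt x$, and take $(M_1,M_2,M_3)\simeq(0.54,1.0,2.6)$~TeV. Then $Q=2.6$~TeV, $Z=1.08$, $E=0.018~\TeV^2$ and $\Delta_\mu\ge-15$. We drop the small positive term $R$.

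The weak scale $A_t$ is not listed in the benchmark table. We take $A=-4.8$~TeV, close to the value at which $\Sigma_u^u(\tst_2)$ reproduces the quoted $\dew$. Then $T=41~\TeV^2$, and the two-loop term in Eq.~\eqref{eq:NLO} is a $-1.5\%$ correction. We find
\be
\cB\simeq1.0~\TeV^2,\qquad D\simeq-117,\qquad\dbg\gtrsim100,
\ee
with the soft terms perfectly correlated. Even $A=0$ would give $\cB\simeq0.45~\TeV^2$ and $\dbg\gtrsim37$.

The same effect can be seen within $\dew$. At leading order $dm_{H_u}^2/d\ln Q\simeq\cB$, so $|m_{H_u}^2|\gtrsim\cB\ln2$ at one end of the interval $[Q/2,2Q]$. If $\dew$ were evaluated there, it would be about 170 for this point.

\section{The natural region of the $m_{\tst_1}$ vs.\ $m_{\widetilde Z_1}$ plane}
\label{sec:plane}

\subsection{Assumptions and bounds}

We assume the following.
\begin{enumerate}
\item $\dew<30$ and $\dbg<30$. In particular, $|\mu|\lesssim350$~GeV.
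\item $|M_3|\le4$~TeV, $|M_2|\le1.6$~TeV and $|M_1|\le0.9$~TeV. This covers the natural gluino range of BBNS with unified gaugino masses.
\item $m_{\tst_1}\ge1.2$~TeV, $\tan\beta\ge5$ and $S\ge0$.
\item The maximal tree-level quartic coupling, plus the ${\cal O}(g_t^4)$ stop threshold, gives a Higgs mass no more than $\delta_h$ below the measured one.
\end{enumerate}
In the two-extra-parameter non-universal Higgs model used by BBNS, $S\ge0$ means $m_{H_u}^2\ge m_{H_d}^2$ at the input scale.

Our default is $\delta_h=4$~GeV. Half of this is the $\pm2$~GeV window of BBNS. The other half is an allowance for the remaining one-loop thresholds in Eqs.~(9)--(13) of Ref.~\cite{bgss}.\footnote{For $|M_2|\gtrsim0.8$~TeV and scalars below 20~TeV, we estimate their effect on $\lambda$ as at most about $+0.005$ from electroweakinos and $+0.004$ from scalars other than the stops. The scheme conversion gives $-0.001$, and the electroweak stop mixing terms are negative. The total corresponds to less than 2~GeV. This estimate only motivates the choice of $\delta_h$; the derivation uses assumption 4 as stated.} We also give results for $\delta_h=2$~GeV.

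Under these assumptions, the stop masses obey the bounds in Table~\ref{tab:bounds}. Since $m_{\widetilde Z_1}\simeq|\mu|$ for a higgsino-like lightest neutralino, Eq.~\eqref{eq:budget} makes the ceiling in the search plane a function of $m_{\widetilde Z_1}$. The rest of this section derives the table.

\begin{table}[t]
\centering
\begin{tabular}{l|cc|cccc|cc}
\hline
case & $\delta_h$ & $\cB_*$ & $w_0$ & $Q_0$ & $T_0$ & $L_0$ & $m_{\tst_1}<$ & $m_{\tst_2}<$\\
\hline
two parameters, any $\mu$ & 4 & 0.59 & 0.83 & 3.02 & 23.7 & 0.52 & {\bf 2.22} & 4.5\\
two parameters, $|\mu|\le200$~GeV & 4 & 0.41 & 1.20 & 2.36 & 16.3 & 0.40 & {\bf 1.88} & 3.6\\
one parameter & 4 & 0.33 & 1.40 & 2.06 & 13.1 & 0.34 & {\bf 1.70} & 3.2\\
\hline
two parameters, any $\mu$ & 2 & 0.59 & 1.73 & 2.66 & 23.9 & 0.59 & 1.89 & 4.2\\
two parameters, $|\mu|\le200$~GeV & 2 & 0.41 & 2.07 & 2.13 & 16.7 & 0.47 & 1.63 & 3.4\\
one parameter & 2 & 0.33 & 2.27 & 1.88 & 13.5 & 0.40 & 1.50 & 3.0\\
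\hline
\end{tabular}
\caption{Upper bounds on the running stop masses, with the intermediate quantities of Sec.~\ref{sec:combine}. Masses and $Q_0$ are in TeV, $\cB_*$ and $T_0$ in TeV$^2$, and $\delta_h$ in GeV.}
\label{tab:bounds}
\end{table}

Masses are in TeV below. We identify $x$ and $z$ with the squared stop masses, and $A$ with $A_t$. The first step is accurate to about 1\% even for degenerate soft masses, because smooth symmetric functions of $x$ and $z$ depend only on the trace and determinant of the mass matrix. We define
\be
L=|\eta|=\ln\frac{m_{\tst_2}}{m_{\tst_1}},\qquad a=\frac{|A|}{Q},
\ee
so that
\be
\sigma=2Q^2\cosh L,\qquad w=a^2\frac{L}{\sinh L},\qquad
\frac{A^2}{m_{\tst_2}^2-m_{\tst_1}^2}=\frac{w}{2L}.
\ee

\subsection{The Higgs mass condition}

We start from the SM couplings at 200~GeV of Ref.~\cite{am}, which correspond to $m_t=172.5$~GeV and $m_h=125.25$~GeV. The two-loop RG equations \cite{butt} give the following values. The last row follows from the listed slopes by Simpson's rule.
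\begin{center}
\begin{tabular}{c|ccccccc}
$Q$ & $\lambda$ & $d\lambda/d\ln Q$ & $g_t$ & $d\ln g_t/d\ln Q$ & $g_3^2$ & $g^2$ & $g'^2$\\
\hline
0.20 & 0.247 & $-0.0382$ & 0.924 & $-0.056$ & 1.33 & 0.418 & 0.129\\
0.70 & 0.204 & $-0.0300$ & 0.865 & $-0.049$ & 1.15 & 0.410 & 0.131\\
2.45 & 0.171 & $-0.0244$ & 0.817 & $-0.043$ & 1.02 & 0.403 & 0.133
\end{tabular}
\end{center}
In the range of interest, $g_t^2=0.667\,(Q/2.45)^{-0.087}$. For $1.2\le Q\le10$, we have $g_t^2\le0.712$ and $1.5\le g_3^2/g_t^2\le1.54$. (At larger $Q$, the one-loop term of $\cB$ exceeds Eq.~\eqref{eq:budget} many times over.)

At $Q=2.45$, $\lambda$ exceeds the maximal tree-level value $(g^2+g'^2)/4$ by 0.037. This difference is convex in $\ln Q$, with slope $-0.024$. Lowering $m_h$ by 1~GeV lowers $\lambda$ by 0.0041 at the weak scale \cite{butt}, and by 0.0048 at $Q=2.45$.

The stop threshold, Eq.~(10) of Ref.~\cite{bgss}, is in our variables
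\be
\Delta\lambda=6\kappa g_t^4\Big(w-\frac{G}{4L^2}\,w^2\Big).
\ee
We show next that $L\le1.5$, which gives $G/(4L^2)>0.07$. Assumption 4 therefore requires
\be
H(w,Q)\equiv6\kappa g_t^4(w-0.07w^2)+0.024\ln\frac{Q}{2.45}\ \ge\ 0.0370-0.0048\,\frac{\delta_h}{\rm GeV}.
\label{eq:H}
\ee

\subsection{The $\dew$ condition}

The heavier stop contributes \cite{bbns,rns}
\be
\Sigma_u^u(\tst_2)=3\kappa m_{\tst_2}^2(L-1)\left[f_t^2-g_Z^2+
\frac{f_t^2A_t^2-8g_Z^2(\frac14-\frac23\sin^2\theta_W)\Delta_t}{m_{\tst_2}^2-m_{\tst_1}^2}\right].
\ee
Here $g_Z^2=(g^2+g'^2)/8=0.067$, and $2\Delta_t$ is the difference of the diagonal entries of the stop mass matrix. Since $2|\Delta_t|\le m_{\tst_2}^2-m_{\tst_1}^2$, the gauge terms in the bracket total at most 0.09 in magnitude. Thus $|\Sigma_u^u(\tst_2)|<15m_Z^2$ implies
\be
m_{\tst_1}^2\,e^{2L}\,|1-L|\left[f_t^2\Big(1+\frac{w}{2L}\Big)-0.09\right]<6.57 .
\label{eq:EW}
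\ee
At $L=1.5$ and $m_{\tst_1}=1.2$, where $f_t^2\gtrsim0.6$, the left side already exceeds 7. It grows with $L$ and $m_{\tst_1}$, so $L\le1.5$.

\subsection{The $\dbg$ condition}

We need a lower bound on Eq.~\eqref{eq:NLO} for $L\le1.5$, $m_{\tst_1}\ge1.2$ and $|M|\le4$. We use four elementary inequalities.
\begin{itemize}
\item Concavity of the logarithm gives
\[
P\le\tfrac12\ln\frac{(M^2+2x)(M^2+2z)}{9xz}\le\ln\frac{2+M^2/m_{\tst_1}^2}{3}<1.48 .
\]
\item Since $(k+x)(k+z)\ge(k+Q^2)^2$, we have
\[
2|M|QI\le\frac{2\sqrt r\,(1-r+r\ln r)}{(r-1)^2},\qquad r=\frac{M^2}{Q^2}.
\]
The right side has its maximum, 1.132, near $r=4.4$. Hence $2|AM|I\le1.14a$.
\item We have $\frac13L\tanh L\le G<1$ and $18L\tanh L-9L\ge-1.2$.
\item We have $w\ge0.70a^2$.
\end{itemize}
Dropping the positive terms $(1-G)(A-M)^2$, $GM^2$ and $TA^2G_z$, we obtain
\begin{align}
C_s&\ge32(2-L\tanh L)\sigma-32M^2(w-1)-(39.7+18.3a)T,\\
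C_t&\ge-50.7\sigma-68.7A^2+4.2a^2T .
\end{align}
Let $\rho=g_3^2/g_t^2$. Completing the square gives $4.2a^2-18.3\rho a\ge-47.3$, so
\be
\rho C_s+C_t\ge-62\sigma-178A^2-32\rho\left[\sigma L\tanh L+M^2(w-1)\right].
\ee
With $\kappa g_t^2/6\le7.52\times10^{-4}$, this yields
\be
\frac{\cB_t}{6\kappa g_t^2}\ge\alpha(L)\,\sigma+0.86A^2-0.6(w-1)_+,\qquad
\alpha(L)=0.95-0.037L\tanh L,
\ee
where $(w-1)_+=\max(w-1,0)$.

Assumptions 1--3 give $E<0.05$ and $R\ge0$. Hence $\cB_t<\cB_*$, where $\cB_*$ is the limit in Eq.~\eqref{eq:budget} plus 0.05. We conclude that
\be
\alpha(L)\,\sigma+0.86A^2-0.6(w-1)_+<\frac{\cB_*}{6\kappa g_t^2(Q)} .
\label{eq:BG}
\ee

\subsection{Combining the three conditions}
\label{sec:combine}

{\it The mixing cannot be small.} We have $A^2\ge wQ^2$, and $\alpha(L)\cosh L$ increases with $L$. Equation~\eqref{eq:BG} therefore gives $Q<\bar Q(w)$, where $\bar Q$ solves
\be
(1.90+0.86w)\bar Q^2-0.6(w-1)_+=\frac{\cB_*}{6\kappa g_t^2(\bar Q)} .
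\ee
This function satisfies $\bar Q(0)<3.6$ and $-0.24<d\ln\bar Q/dw<0$. For $w\le2.3$, we have $0<\partial H/\partial\ln Q\le0.024$ and $\partial H/\partial w>0.010$. So $H(w,\bar Q(w))$ increases with $w$.

Substitution shows that Eq.~\eqref{eq:H} still fails at the value $w_0$ in Table~\ref{tab:bounds}. For example, in the first row $\bar Q(0.83)=3.011$ and $H=0.0177<0.0178$. It follows that
\be
w>w_0,\qquad Q<\bar Q(w_0)\le Q_0 .
\ee

The left sides of Eqs.~\eqref{eq:EW} and \eqref{eq:BG} increase with $w$, so both inequalities remain true with $w$ replaced by $w_0$. For $L\le0.6$ this replacement gives $a<1.6$, and Eq.~\eqref{eq:yuk} then gives $f_t^2\ge0.92g_t^2\ge0.60$.

{\it The splitting is either small or large.} The two conditions now read
\begin{align}
m_{\tst_1}^2U(L)&<6.57,&U(L)&=e^{2L}(1-L)\Big(0.51+\frac{0.30w_0}{L}\Big)\quad(L\le0.6),\\
m_{\tst_1}^2V(L)&<T_0,&V(L)&=\alpha(L)(1+e^{2L})+0.86w_0\frac{e^{2L}-1}{2L},
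\end{align}
where $T_0=\cB_*/[6\kappa g_t^2(Q_0)]+0.6(w_0-1)_+$.

The function $V$ increases with $L$. The function $U$ decreases, because
\be
\frac{U'}{U}=2-\frac1{1-L}-\frac1{L(1+1.7L/w_0)}<0\qquad\text{for }w_0\ge0.83 .
\ee
Choose any $L_0\le0.6$. Use the first condition when $L\le L_0$, and the second when $L\ge L_0$. This gives our bound,
\be
m_{\tst_1}^2<\max\left\{\frac{6.57}{U(L_0)},\ \frac{T_0}{V(L_0)}\right\}.
\label{eq:main}
\ee
In the first row of the table, $U(0.52)=1.343$ and $V(0.52)=4.858$, so $m_{\tst_1}<2.22$. The other rows follow by the same substitution.

Finally, $e^{-2L}V(L)$ decreases with $L$, and $L\le1.5$. Therefore
\be
m_{\tst_2}^2<\frac{T_0}{e^{-3}V(1.5)}=\frac{T_0}{0.945+0.272w_0},
\ee
which gives the last column.

\subsection{Accuracy and scope}

The bounds hold at the perturbative order stated. We have omitted two-loop terms in $\cB$ with electroweak, bottom or tau couplings, and all three-loop terms. Heavy degenerate first and second generation scalars enter $\cB$ at two loops with a positive sign \cite{mv}, so omitting them is conservative. Pole masses differ from the running masses by a few per cent, and by more if those scalars lie at tens of TeV. The largest uncertainty is in the Higgs mass, and its effect is shown by the two values of $\delta_h$.

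The assumptions can be relaxed at a calculable cost. A value $S=-10~\TeV^2$ adds less than $0.01~\TeV^2$ to $\cB_*$. Raising all three gaugino limits by half, so that $|M_3|\le6$~TeV, moves the first row to about 2.3~TeV. Some limit on the wino mass is essential, however, since $E$ cancels $\cB_t$ when $g^2M_2^2\simeq g_t^2T$.

The three conditions are mutually compatible. Take $(m_{\tst_1},m_{\tst_2},A,M_3,M_2,\mu)=(1.3,2.7,-3.1,2.6,1.0,0.34)$~TeV, with $\tan\beta=20$ and $m_A=2$~TeV. This point satisfies Eq.~\eqref{eq:EW}, and Eq.~\eqref{eq:H} with $\delta_h=2$~GeV. It has $D\simeq-52$ and $\Delta_\mu\simeq-25$, so $\dbg\simeq27$. We do not claim that the bounds in the table are attained.

\section{Prospects at the HL-LHC}
\label{sec:prospects}

Reference~\cite{landscape} studied the $t\bar t$, $tb$ and $b\bar b$ plus missing energy channels, with the branching fractions expected for light higgsinos. With 3~ab$^{-1}$, it found a $5\sigma$ reach of $m_{\tst_1}\simeq1.7$~TeV and a 95\% CL reach of 2.0~TeV. If these projections apply, Table~\ref{tab:bounds} has the following consequences.
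\begin{itemize}
\item If $\mu\propto m_{3/2}$, the bound on $m_{\tst_1}$ coincides with the discovery reach.
\item If $\mu$ is independent and $|\mu|\le200$~GeV, the whole natural range is within the exclusion reach. At this $\mu$, our bound of 1.9~TeV is below the numerical ranges of Refs.~\cite{landscape,pmssm}, and it uses no landscape prior or choice of parameter plane.
\item For heavier higgsinos, only the strip from 2.0 to 2.2~TeV may escape, compared with 2--3~TeV before. The strip closes for $\delta_h=2$~GeV.
\end{itemize}

\section{Conclusions}
\label{sec:conclude}

Correlating the soft terms can remove the large logarithm of the input scale from $\dbg$. It does not remove the sensitivity of $m_Z$ to the scale at which the running stops. This sensitivity is fixed by the TeV-scale spectrum through Eqs.~\eqref{eq:D}, \eqref{eq:LO} and \eqref{eq:NLO}, and it grows with $m_{\tst_1}^2+m_{\tst_2}^2+A_t^2$. Thus $\dbg$ does not reduce to $\dew$.

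The Higgs mass requires large stop mixing. With large mixing, $\dew$ requires heavy stops to be well split, while $\dbg$ limits the sum of their squared masses. Together these conditions lower the ceiling on $m_{\tst_1}$ from 3~TeV to 2.2~TeV, and that on $m_{\tst_2}$ from 8~TeV to 4.5~TeV. For $|\mu|\le200$~GeV, or for $\mu\propto m_{3/2}$, the HL-LHC is projected to cover the entire remaining range of $m_{\tst_1}$.

\end{document}
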